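\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin={2.5cm,2cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact solution of the Riemann problem for the time-fractional Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Riemann problem for the inviscid Burgers equation with a Caputo time derivative, for every order $\alpha\in(0,1)$ and every pair of states. Rarefaction waves are sums of a convergent series of positive terms generated by a Wright function. The analytic continuation of this series gives the compression waves that enter a state of the same sign. The wave entering a state at rest is given by a convergent expansion at its front, and moving shocks by nested radicals with an explicit error bound. We also solve the point-source problem for Burgers-type equations with a power flux. For the Burgers equation of order $2/3$ its solution is an elementary function.
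\end{abstract}

\section{Introduction}

Nonlinear equations with a fractional time derivative are common models of transport with memory. Very few of their Cauchy problems have been solved exactly, because the chain rule and the method of characteristics are lost. A standard test case is the time-fractional Burgers equation $\partial_t^\alpha u+u\partial_xu=k\partial_{xx}u$, with $0<\alpha<1$. Artale Harris and Garra \cite{AG} studied it by the invariant subspace method; see \cite{GK,CD,ADGS} for related work. Up to a translation in $x$, their solution is
\begin{equation}\label{old}
u=C_\alpha\,\frac{x}{t^\alpha},\qquad C_\alpha=-\frac{\Gamma(1-\alpha)}{\Gamma(1-2\alpha)},\qquad \alpha\ne\frac12 .
\end{equation}
The viscosity $k$ plays no role in it. It has no initial value, and the Caputo integral of $t^{-\alpha}$ diverges, so it solves the equation only through the formal power rule. It was suggested in \cite{AG} that, for $\alpha>1/2$, the function \eqref{old} cut off at the levels $0$ and $1$ solves the case $(u_L,u_R)=(0,1)$ of the Riemann problem
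\begin{equation}\label{RP}
\partial_t^\alpha u+\partial_x\Big(\frac{u^2}{2}\Big)=0,\qquad
u(x,0)=u_0(x)=\begin{cases}u_L,&x<0,\\ u_R,&x>0.\end{cases}
\end{equation}

The rigorous results on \eqref{RP} are qualitative. Cockburn, Gripenberg and Londen \cite{CGL} developed an $L^1$ theory for conservation laws with memory. The work closest to ours concerns the step $(1,0)$. Gripenberg and Londen \cite{GL} proved continuity for a class of such equations, and Gripenberg, Cl\'ement and Londen \cite{GCL} showed that for the Burgers flux the solution is continuous and vanishes beyond a continuous interface. Liu, Ma and Zhou \cite{LMZ} computed the wave $(-1,1)$ numerically. Blow-up for unbounded data is studied in \cite{CDMV}, and optimal decay for the viscous equation in \cite{Ig}. We know of no earlier formula for a nonstationary solution of \eqref{RP}.

Our purpose is to solve \eqref{RP} for all $\alpha$, $u_L$ and $u_R$ (Theorems \ref{main}--\ref{shock}). For example, the wave $(0,1)$ vanishes for $x<0$, and for $x>0$ it is
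\[
u(x,t)=1-\sum_{n\ge1}\eps_*^n\,w_n(x/t^\alpha).
\]
Here $w_1$ is a Wright function, the other $w_n$ follow from it by an explicit recursion, and $\eps_*$ is the radius of convergence of $\sum \eps^nw_n(0)$. This wave has a square-root cusp at $x=0$ and an infinite tail, so the suggestion in \cite{AG} does not hold.

We then treat the flux $u^p/p$ with a point source of mass $M$ (Theorem \ref{source}). For $p=2$ and $\alpha=2/3$ the solution vanishes for $x<0$, and for $x>0$ it is
\begin{equation}\label{elem}
u(x,t)=\sqrt{\frac{2M}{\Gamma(1/3)}}\;t^{-1/3}\Big(1-\frac{x^3}{\xi_*^3\,t}\Big)_+^{1/3},\qquad
\xi_*=\frac{\Gamma(2/3)}{\Gamma(4/3)}\sqrt{\frac{2M}{\Gamma(1/3)}} .
\end{equation}

Several tools are borrowed. The reduction of a self-similar problem to a Volterra equation with a positive kernel follows work on the time-fractional porous medium equation \cite{COPS,GPV}. Iterating a root in a logarithmic metric goes back to Thompson \cite{Th}; see also \cite{BO}. Elementary profiles at special exponents were found for space-fractional porous medium equations by Huang \cite{Hu}.

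\section{Preliminaries}

We first fix the notion of solution. We then reduce the equation to an integral equation and prove a convergence lemma. Throughout, $\nu=1-\alpha$ and $(y)_n=y(y+1)\cdots(y+n-1)$.

\subsection{Fractional calculus and entropy solutions}

Let $J_t^\gamma f(t)=\Gamma(\gamma)^{-1}\int_0^t(t-s)^{\gamma-1}f(s)\,ds$. The Caputo derivative of an absolutely continuous $f$ is $g=J_t^\nu f'$. It is the only locally integrable function with $f=f(0)+J_t^\alpha g$. We take this identity as the definition, since it also allows jumps.

\begin{Definition}\label{def}
A bounded measurable $u$ on $\mathbb R\times(0,\infty)$ is an \emph{entropy solution} of \eqref{RP} if $u=u_0+J_t^\alpha g$ for some $g=:\partial_t^\alpha u\in L^1_{\rm loc}(\mathbb R\times[0,\infty))$ and, for a.e.\ $t$:
\begin{itemize}
\item[(a)] $g+\partial_x(u^2/2)=0$ in $\mathcal D'(\mathbb R)$;
\item[(b)] $u(\cdot,t)$ has one-sided limits everywhere, and $u(x-,t)\ge u(x+,t)$.
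\end{itemize}
\end{Definition}

The next statement is a form of the known $L^1$ theory \cite{CGL}. We include a proof for this class.

\begin{Theorem}\label{uniq}
There is at most one entropy solution.
\end{Theorem}

\begin{proof}
Let $u,v$ be two of them. Put $w=u-v=J_t^\alpha g$ and $q=(u^2-v^2)/2$, and let $L$ bound $|u|$ and $|v|$.

For a.e.\ $t$, the functions $u^2$ and $v^2$ are locally absolutely continuous in $x$, and $\partial_xq=-g$. On a component of $\{q>0\}$ we have $\sgn w=\sgn u$. This is nonincreasing by (b), because $|u|$ is continuous and positive there. Likewise $\sgn w=-\sgn v$ is nondecreasing on a component of $\{q<0\}$. In both cases $q\,d(\sgn w)\le0$, and $q$ vanishes at the finite endpoints. On $\{q=0\}$ we have $g=0$ a.e. Integrating by parts on each component, we get for every compactly supported Lipschitz $\varphi\ge0$
\begin{equation}\label{kx}
\int\varphi\,g\sgn w\,dx\le\int\varphi'q\sgn w\,dx\le L\int|\varphi'|\,|w|\,dx .
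\end{equation}

Now fix $x$ and use the Yosida kernels $e_n(t)=nE_\alpha(-nt^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function. They are positive, nonincreasing and absolutely continuous. Moreover $e_n\to t^{-\alpha}/\Gamma(\nu)$ and $(e_n*w)'\to g$ in $L^1(0,T)$ \cite[Section 2]{Za}. Since $e_n'\le0$, we have $(e_n*w)'\sgn w\ge(e_n*|w|)'$. Integrating and letting $n\to\infty$ gives
\begin{equation}\label{kt}
\int_0^Tg\sgn w\,dt\ge (J_t^\nu|w|)(T)\ge\frac{T^{-\alpha}}{\Gamma(\nu)}\int_0^T|w|\,dt .
\end{equation}
Combine \eqref{kx} and \eqref{kt} with $\varphi=(e^{-\delta|x|}-\eta)_+$, and let $\eta\downarrow0$. If $L\delta<T^{-\alpha}/\Gamma(\nu)$, we obtain $w=0$ a.e.\ for $t<T$.
\end{proof}

\subsection{Similarity reduction}

For $0\le y<1$ and $\xi\ge0$ define
\begin{equation}\label{K}
\phi(y)=\frac{(1-y^{1/\alpha})^{-\alpha}}{\Gamma(\nu)},\qquad
\kappa(y)=y\phi(y)+\int_y^1\phi,\qquad
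\K w(\xi)=\int_\xi^\infty\kappa(\xi/\eta)\,w(\eta)\,d\eta .
\end{equation}
The kernel is positive, and
\begin{equation}\label{Kprop}
\kappa(0)=\Gamma(1+\alpha),\qquad
\kappa(y)\sim\frac{\alpha^\alpha(1-y)^{-\alpha}}{\Gamma(\nu)}\quad(y\uparrow1),\qquad
\K[w(\cdot/\theta)](\xi)=\theta\,\K w(\xi/\theta).
\end{equation}
Let $\C$ be the set of nonnegative, nonincreasing, integrable functions on $(0,\infty)$.

\begin{Lemma}\label{red}
For $w\in\C$, the function $\K w$ is bounded, nonincreasing and absolutely continuous on $[0,\infty)$, and it tends to $0$ at infinity. Moreover
\begin{equation}\label{id}
w(x/t^\alpha)=-J_t^\alpha\,\partial_x\big[\K w(x/t^\alpha)\big]\qquad\text{for a.e. }x,t>0 .
\end{equation}
If $w$ is bounded, the right derivative of $\K w$ at $0$ is $-w(0+)/\Gamma(\nu)$.
\end{Lemma}

\begin{proof}
First let $w=\mathbf 1_{(0,\eta)}$. Since $\partial_\eta\big(\eta\int_{\xi/\eta}^1\phi\big)=\kappa(\xi/\eta)$, we have $\K w(\xi)=\int_\xi^\eta\phi(y/\eta)\,dy$ for $\xi<\eta$. With $t_0=(x/\eta)^{1/\alpha}$, identity \eqref{id} becomes the Beta integral
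\[
\mathbf 1_{t>t_0}=J_t^\alpha\big[\mathbf 1_{t>t_0}(t-t_0)^{-\alpha}/\Gamma(\nu)\big].
\]
A general $w\in\C$ is a superposition of such indicators with the measure $\mu=-dw$. Tonelli's theorem gives \eqref{id} and
\begin{equation}\label{m}
\K w(\xi)=\int_\xi^\infty m,\qquad m(y)=\int_{(y,\infty)}\phi(y/\eta)\,d\mu(\eta),\qquad \int_0^\infty m=\Gamma(1+\alpha)\int_0^\infty w .
\end{equation}
Finally, $\xi^{-1}\int_0^{\min(\xi,\eta)}\phi(y/\eta)\,dy$ is at most $\int_0^1\phi$ and tends to $1/\Gamma(\nu)$ as $\xi\downarrow0$. The last assertion follows by dominated convergence.
\end{proof}

Suppose that $P$ is bounded and that $P-b$ or $b-P$ lies in $\C$. By the lemma, $P(x/t^\alpha)$ solves the equation on $x>0$ with initial value $b$ if and only if, almost everywhere,
\begin{equation}\label{prof}
P^2=b^2+2\K(P-b).
\end{equation}
If $(P,b)$ solves \eqref{prof}, so does $(\theta P(\cdot/\theta),\theta b)$ for every $\theta>0$.

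We shall use the Wright function
\[
W(\xi)=\sum_{n\ge0}\frac{(-\xi)^n}{n!\,\Gamma(1-\alpha n)},
\]
which equals $\operatorname{erfc}(\xi/2)$ for $\alpha=1/2$. It is known \cite{Wr,MMP} that $-W'$ is a positive probability density on $(0,\infty)$, with moments $\Gamma(1+s)/\Gamma(1+\alpha s)$ of order $s>-1$, and that
\begin{equation}\label{asy}
W(\xi)\sim A_0\,\xi^{-1/(2\nu)}\exp(-\omega\xi^{1/\nu})\quad(\xi\to\infty),\qquad A_0>0,\quad\omega=\nu\alpha^{\alpha/\nu}.
\end{equation}

\begin{Lemma}\label{wright}
We have $\K W=W$, and there is $c\in(0,1)$ such that $\K(W^n)\le cW^n$ for all $n\ge2$.
\end{Lemma}

\begin{proof}
For $w=W$, the function $m$ in \eqref{m} has moments
\[
\int_0^\infty\eta^{s+1}d\mu(\eta)\int_0^1y^s\phi(y)\,dy
=\frac{\Gamma(s+2)}{\Gamma(1+\alpha+\alpha s)}\cdot\frac{\alpha\Gamma(\alpha+\alpha s)}{\Gamma(1+\alpha s)}
=\frac{\Gamma(1+s)}{\Gamma(1+\alpha s)} .
\]
By uniqueness of the Mellin transform, $m=-W'$. Hence $\K W=W$. Writing $r=W(\eta)/W(\xi)$, we deduce
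\[
1-\frac{\K(W^2)(\xi)}{W(\xi)^2}=\int_\xi^\infty\kappa(\xi/\eta)\,r(1-r)\,d\eta .
\]
This quantity is continuous and positive on $[0,\infty)$. Restrict the integral to $\eta=\xi(1+s\xi^{-1/\nu})$ with $1\le s\le2$. By \eqref{asy} and \eqref{Kprop}, as $\xi\to\infty$ we have $r\to e^{-\omega s/\nu}$ and $\kappa(\xi/\eta)\,d\eta/ds\to\alpha^\alpha s^{-\alpha}/\Gamma(\nu)$, uniformly in $s$. So the quantity has a positive infimum, which proves the case $n=2$. Since $W$ decreases, $\K(W^n)\le W^{n-2}\K(W^2)$.
\end{proof}

Let $X$ be the Banach space of measurable $g$ on $[0,\infty)$ with $\sup|g|/W^2<\infty$. By Lemma \ref{wright}, $I-\K$ has on $X$ the positive inverse $R=\sum_{j\ge0}\K^j$, and
\begin{equation}\label{R}
R(W^n)\le BW^n\quad(n\ge2),\qquad B=\frac1{1-c}.
\end{equation}

\subsection{A convergence lemma}

\begin{Lemma}\label{sector}
Let $p\ge2$, let $\mu$ be a probability measure on $[0,1]$, and let $\Omega\ni0$ be a convex open subset of $\mathbb C$. Let $q(z,s)$ be continuous and nonzero on $\Omega\times[0,1]$, holomorphic in $z$, positive for real $z$, and equal to $1$ at $z=0$. Assume that, along each ray from $0$ in $\Omega$, all the values $\arg q(z,s)$ lie in one closed interval of length less than $\pi/2$. Then the iterates
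\[
H^{(0)}=1,\qquad H^{(n+1)}(z)=\Big(\int_0^1q(z,s)H^{(n)}(sz)\,d\mu(s)\Big)^{1/p}
\]
converge locally uniformly in $\Omega$. The limit $H$ is holomorphic, is positive for $z\ge0$, and satisfies
\begin{equation}\label{H}
H(z)^p=\int_0^1q(z,s)H(sz)\,d\mu(s),\qquad H(0)=1 .
\end{equation}
\end{Lemma}

\begin{proof}
Fix a ray and its interval $I$, which contains $0$. Suppose that $H^{(n)}$ is nonzero, with argument in $I$, along the ray. The integrand then has argument in $2I$, an interval of length less than $\pi$. So the integral is nonzero with argument in $2I$, and its principal $p$-th root has argument in $I$. By induction every $H^{(n)}$ is holomorphic, has positive real part, and equals $1$ at $0$. Such a family is locally bounded.

On a segment $[0,z_0]\subset\Omega$ all terms are positive, and
\[
\sup|\log H^{(n+1)}-\log H^{(n)}|\le p^{-1}\sup|\log H^{(n)}-\log H^{(n-1)}| .
\]
The iterates therefore converge there to a positive limit. Vitali's theorem completes the proof.
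\end{proof}

\section{The time-fractional Burgers equation}

Let $a\ge0$ and $a+b>0$. A \emph{profile} $P_{a,b}$ is a bounded solution of \eqref{prof} without upward jumps, such that $P(0+)=a$ and one of $\pm(P-b)$ lies in $\C$. In the limiting case $b=-a$ we set $P_{a,-a}\equiv-a$.

\begin{Theorem}\label{main}
Let $0<\alpha<1$. The profile $P_{a,b}$ exists whenever $a\ge0$ and $a+b>0$. For arbitrary real $u_L,u_R$, the unique entropy solution of \eqref{RP} is
\begin{equation}\label{sol}
u(x,t)=\begin{cases}\phantom{-}P_{a,u_R}(x/t^\alpha),&x>0,\\ -P_{a,-u_L}(-x/t^\alpha),&x<0,\end{cases}
\qquad a=\max(u_L,-u_R,0).
\end{equation}
\end{Theorem}

\begin{proof}
The profiles for $b>0$, $b=0$ and $b<0$ are constructed in Theorems \ref{rare}, \ref{front} and \ref{shock}. By Lemma \ref{red} and the symmetry $u\mapsto-u(-x,t)$, the function \eqref{sol} satisfies Definition \ref{def} on each half-line. By \eqref{m}, $\int|\partial_t^\alpha u|\,dx$ is finite and independent of $t$.

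Both traces of $u^2$ at $x=0$ equal $a^2$, so (a) holds on $\mathbb R$. An upward jump at $0$ would require $a>0$ and $u(0\pm,t)=\pm a$. But if $a>0$, then either $a=u_L$ and $u\equiv a$ on $x<0$, or $a=-u_R$ and $u\equiv-a$ on $x>0$. Hence (b) holds. Uniqueness is Theorem \ref{uniq}.
\end{proof}

\subsection{Rarefaction and compression waves}

For $b=1$, the substitution $P=1-h$ turns \eqref{prof} into
\begin{equation}\label{h}
h-\tfrac12h^2=\K h .
\end{equation}
Expanding in an amplitude $\eps$ leads to
\begin{equation}\label{ser}
h_\eps=\sum_{n\ge1}\eps^nw_n,\qquad w_1=W,\qquad w_n=\frac12R\Big(\sum_{j=1}^{n-1}w_jw_{n-j}\Big)\quad(n\ge2).
\end{equation}
This expansion turns out to describe waves of every strength.

\begin{Theorem}\label{rare}
Let $\eps_*$ be the radius of convergence of $\sum\eps^nw_n(0)$.
\begin{itemize}
\item[(i)] We have $0<\eps_*<\infty$. The series \eqref{ser} converges absolutely and uniformly for $\xi\ge0$ and $|\eps|\le\eps_*$, and $h_{\eps_*}(0)=1$.
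\item[(ii)] For each $\xi$, the function $\eps\mapsto h_\eps(\xi)$ extends holomorphically to $D=\mathbb C\setminus[\eps_*,\infty)$. Thus the substitution $\eps=4\eps_*\zeta/(1+\zeta)^2$ gives a power series in $\zeta$ that converges for $|\zeta|<1$ and covers all of $D$.
\item[(iii)] For $a\ge0$ and $b>0$ there is exactly one real $\eps\le\eps_*$ with $h_\eps(0)=1-a/b$. For this value,
\[
P_{a,b}(\xi)=b\,\big(1-h_\eps(\xi/b)\big),\qquad h_\eps=\eps W+O(W^2),
\]
and the profile is continuous.
\end{itemize}
\end{Theorem}

\begin{proof}
\emph{Step 1: positive $\eps$.} By Lemma \ref{red}, \eqref{R} and induction, $w_n\in\C$ and $0<w_n\le a_nW^n$, where $a_1=1$ and $a_n=\frac B2\sum a_ja_{n-j}$. This is the Catalan recursion, so $a_n\le(2B)^{n-1}$.

Suppose that $\eps\ge0$ and $h_\eps(0)<\infty$. The series converges uniformly, since $w_n\le w_n(0)$. Summing the identities $w_n=\K w_n+\frac12\sum w_jw_{n-j}$ with weights $\eps^n$ gives \eqref{h}. Also $h_\eps-\eps W\in X$. This follows from the bound on $a_n$ where $4B\eps W\le1$, and from boundedness on the remaining bounded interval.

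We need the following comparison principle for $\eps\ge0$:
\begin{equation}\label{comp}
\bar h\ge0,\quad \bar h-\eps W\in X,\quad \bar h-\tfrac12\bar h^2\ge\K\bar h\quad\Longrightarrow\quad h_\eps\le\bar h .
\end{equation}
Indeed, applying $R$ gives $\bar h\ge\eps W+\frac12R(\bar h^2)$. The partial sums of \eqref{ser} satisfy $S_0=0$ and $S_{N+1}\le\eps W+\frac12R(S_N^2)$, so $S_N\le\bar h$ by induction.

\emph{Step 2: proof of (i).} Let $\eps_0=\sup\{\eps\ge0:h_\eps(0)\le1\}\in(0,1]$ and $h=h_{\eps_0}$. By monotone convergence, $h(0)\le1$. Suppose that $h(0)=1-2\theta$ with $\theta>0$. Since $\theta<1/2$, \eqref{asy} shows that $W(\cdot/\theta)\in X$. For $V=W^2+\Lambda W(\cdot/\theta)$, Lemma \ref{wright} and \eqref{Kprop} give
\[
(1-h)V-\K V\ge(1-c-h)W^2+\Lambda\theta\,W(\cdot/\theta).
\]
As $h\to0$ at infinity, the right side is at least $\frac{1-c}2W^2$ everywhere when $\Lambda$ is large. Since $hW\in X$, we may multiply $V$ by a constant so that $(1-h)V-\K V\ge hW+W^2$. For small $s>0$, the function $\bar h=h+s(W+V)$ then satisfies $\bar h\le1$ and
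\[
\bar h-\tfrac12\bar h^2-\K\bar h\ge sW^2-\tfrac12s^2(W+V)^2\ge0 .
\]
By \eqref{comp}, $h_{\eps_0+s}\le1$, which contradicts the definition of $\eps_0$. Hence $h_{\eps_0}(0)=1$.

If $h_\eps(0)$ were finite for some $\eps>\eps_0$, then \eqref{h} would give $\frac12\ge\K h_\eps(0)>\K h_{\eps_0}(0)=\frac12$. Thus $\eps_0=\eps_*$.

\emph{Step 3: proof of (ii).} Let $\psi(y)=1-\sqrt{1-2y}$ on $\mathbb C\setminus[\frac12,\infty)$, and set
\[
h^{(0)}=\eps W,\qquad h^{(n+1)}=\psi(\K h^{(n)}).
\]
For $0\le\eps<\eps_*$ we have $\K h_\eps<\frac12$ and $h_\eps=\psi(\K h_\eps)$. On the real axis $\psi$ is increasing and $\psi(y)\ge y$. So the iterates increase to a solution of \eqref{h} lying between $\eps W$ and $h_\eps$. By \eqref{comp}, this solution is $h_\eps$.

Next let $\eps<0$. The map $\psi$ sends $(-\infty,0]$ into itself, is $1$-Lipschitz there, and satisfies $|\psi(y)-y|\le y^2/2$ there. Hence $-h^{(n)}\in\C$ and $|h^{(n+1)}-h^{(n)}|\le\frac12c^n\eps^2W^2$. The iterates converge to a solution $h$ of \eqref{h} with
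\begin{equation}\label{neg}
-h\in\C,\qquad |h-\eps W|\le\tfrac12B\eps^2W^2 .
\end{equation}

For complex $y$ we have $|\psi(y)|\le2|y|$ and $\operatorname{Re}\psi(y)<1$, and $\psi$ preserves each of the half-planes $\pm\operatorname{Im}y>0$. By induction, for every $\eps\in D$ we have $|h^{(n)}|\le2^n|\eps|W$, the function $\K h^{(n)}$ avoids $[\frac12,\infty)$, and $h^{(n)}(\xi)$ is holomorphic in $\eps$. For $n\ge1$ these holomorphic functions have real part below $1$ and vanish at $\eps=0$, so they are locally bounded. By Vitali's theorem they converge throughout $D$, and the limit continues $h_\eps(\xi)$. The stated substitution maps the unit disc conformally onto $D$.

\emph{Step 4: proof of (iii).} The iterates are nondecreasing in real $\eps$. Hence so is $h_\eps(0)$, and it is strictly increasing because it is analytic and nonconstant. It is continuous up to $\eps_*$ by (i).

For large negative $\eps$, choose $\xi_\eps$ with $|\eps|W(\xi_\eps)=1/B$. By \eqref{neg}, $|h_\eps|\ge1/(2B)$ on $[0,\xi_\eps]$. Since $\xi_\eps\to\infty$, we get $\K h_\eps(0)\to-\infty$, and \eqref{h} gives $h_\eps(0)\to-\infty$. Therefore $\eps\mapsto h_\eps(0)$ is a bijection from $(-\infty,\eps_*]$ onto $(-\infty,1]$. Finally, $1-h_\eps=\sqrt{1-2\K h_\eps}$ is continuous by Lemma \ref{red}, and scaling gives all $b>0$.
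\end{proof}

\subsection{Waves entering a state at rest}

For $b=0$ we expand at the front. Put
\[
F(\tau)=\Big(\frac{\tau}{e^\tau-1}\Big)^\alpha,\qquad
N(\tau)=F(\tau)+\alpha\tau\int_0^1s^{-\alpha}F(s\tau)\,ds=\sum_{j\ge0}N_j\tau^j .
\]
Define $H_0=1$ and, for $n\ge1$, define $H_n$ by
\begin{equation}\label{rec}
\sum_{i=0}^nH_iH_{n-i}=\sum_{i+j+l=n}H_iN_j\,\frac{(-\alpha)^l}{l!}\,\frac{(1+\nu)_{i+l}\,(\nu)_j}{(1+2\nu)_n}.
\end{equation}
This determines $H_n$, whose net coefficient is $2-(1+\nu)_n/(1+2\nu)_n>1$. For instance, $H_1=-3\alpha\nu/(2+6\nu)$.

\begin{Theorem}\label{front}
The series $\sum H_n\tau^n$ is the Taylor series of a function $H$ holomorphic near $[0,\infty)$. After re-expansion in $\zeta=1-e^{-8\pi\tau/\nu}$, it converges to $H$ for every $\tau\ge0$. With $A=\alpha\Gamma(\nu)/\Gamma(2\nu)$, the limit $\ell=\lim_{\tau\to\infty}A\tau^\nu H(\tau)$ is finite and positive. For $a>0$ and $\xi_*=a/\ell$, the profile vanishes for $\xi\ge\xi_*$, and
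\[
P_{a,0}(\xi)=A\,\xi_*\,\tau^\nu H(\tau),\qquad\tau=\frac1\alpha\log\frac{\xi_*}{\xi},\qquad0<\xi<\xi_* .
\]
In particular,
\[
P_{a,0}(\xi)\sim\frac{\Gamma(1-\alpha)}{\Gamma(2-2\alpha)}(\alpha\xi_*)^\alpha(\xi_*-\xi)^{1-\alpha}\qquad(\xi\uparrow\xi_*).
\]
\end{Theorem}

\begin{proof}
By scaling, take $\xi_*=1$. From \eqref{K}, $\Gamma(\nu)\kappa(e^{-\alpha\tau})=\tau^{-\alpha}N(\tau)$. Substitute $P=A\tau^\nu H(\tau)$ and $\eta=e^{-\alpha s\tau}$ in $P^2=2\K P$. The result is \eqref{H} with
\[
p=2,\qquad q(\tau,s)=e^{-\alpha s\tau}N((1-s)\tau),\qquad
d\mu=\frac{\Gamma(1+2\nu)}{\Gamma(1+\nu)\Gamma(\nu)}\,s^\nu(1-s)^{\nu-1}ds .
\]

We check the hypothesis of Lemma \ref{sector} on the half-strip
\[
\Omega=\{\operatorname{Re}\tau>-\delta,\ |\operatorname{Im}\tau|<\delta\},\qquad\delta=\nu/16 .
\]
Since $F(\tau)=(\int_0^1e^{s\tau}ds)^{-\alpha}$, we have $|\arg F|<\delta$ on $\Omega$. Write $N=F\,(1+\tau Y)$, where
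\[
Y=\alpha\int_0^1s^{-\alpha}\frac{F(s\tau)}{F(\tau)}\,ds,\qquad|\arg Y|<2\delta .
\]
If $\operatorname{Re}\tau\ge2\delta$, then $|\arg\tau|<\frac12$, so $|\arg(1+\tau Y)|<\frac12+2\delta$. Otherwise $|\tau|<3\delta$. On that disc $|\int_0^1e^{s\tau}ds-1|<\frac14$, which gives $|Y|\le2/\nu$ and $|\tau Y|<\frac38$. Hence $|\arg(1+\tau Y)|<\frac12$. It follows that $q\ne0$ and $|\arg q|\le\frac12+4\delta\le\frac34<\frac\pi4$ on $\Omega\times[0,1]$.

The lemma now gives $H$ on $\Omega$, and comparing Taylor coefficients in \eqref{H} gives \eqref{rec}. The map $\zeta\mapsto-\frac{\nu}{8\pi}\log(1-\zeta)$ sends the unit disc into $\Omega$, so the re-expanded series converges.

The functions $P^{(n)}=A\tau^\nu H^{(n)}$, extended by $0$ to $\xi\ge1$, satisfy $P^{(0)}\in\C$ and $P^{(n+1)}=\sqrt{2\K P^{(n)}}$. By Lemma \ref{red} they all lie in $\C$ and are bounded for $n\ge1$. The bound is uniform, because $P^{(n+1)}(0)^2\le2\Gamma(1+\alpha)P^{(n)}(0)$. So the limit $P$ is a bounded nonzero element of $\C$. It is continuous, and $\ell=P(0+)\in(0,\infty)$.
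\end{proof}

\subsection{Moving shocks}

The remaining case is $b<0$ and $a>|b|$. For $\lambda>0$ define on $[0,1]$ the nested radicals
\begin{equation}\label{rad}
V^{(0)}=1,\qquad V^{(n+1)}=T_\lambda V^{(n)},\qquad T_\lambda V=\sqrt{1+2\lambda\,\K\big[(1+V)\mathbf 1_{[0,1)}\big]} .
\end{equation}

\begin{Theorem}\label{shock}
Let $Q=1+4\lambda\Gamma(1+\alpha)$. The radicals \eqref{rad} converge to a continuous nonincreasing function $V_\lambda$, and
\[
V^{(n)}\le V_\lambda\le Q^{2^{-n}}V^{(n)} .
\]
For $b<0$ and $a>|b|$, exactly one $\lambda$ satisfies $V_\lambda(0)=a/|b|$. With $\xi_*=\lambda|b|$,
\[
P_{a,b}(\xi)=\begin{cases}|b|\,V_\lambda(\xi/\xi_*),&\xi<\xi_*,\\ b,&\xi\ge\xi_* .\end{cases}
\]
The profile jumps from $|b|$ to $b$ at $\xi_*$, and
\[
P_{a,b}(\xi)-|b|\sim\frac{2(\alpha\xi_*)^\alpha}{\Gamma(2-\alpha)}(\xi_*-\xi)^{1-\alpha}\qquad(\xi\uparrow\xi_*).
\]
\end{Theorem}

\begin{proof}
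By Lemma \ref{red}, the iterates are continuous and nonincreasing, and they equal $1$ at $1$. The map $T_\lambda$ preserves order, and $T_\lambda(\theta V)\le\sqrt\theta\,T_\lambda V$ for $\theta\ge1$. Since $1\le V^{(1)}\le V^{(1)}(0)=\sqrt Q$, induction gives
\[
V^{(n)}\le V^{(n+1)}\le Q^{2^{-n-1}}V^{(n)} .
\]
This proves uniform convergence to a fixed point, with the stated error.

For $\theta\ge1$ we also have $T_{\theta\lambda}(\theta V)\le\theta\,T_\lambda V$, so $V_\lambda\le V_{\theta\lambda}\le\theta V_\lambda$. Hence $V_\lambda(0)$ is continuous in $\lambda$, and by the fixed point equation it is strictly increasing. Its range is $(1,\infty)$, because $\sqrt Q\le V_\lambda(0)\le Q$.

By the scaling rule in \eqref{Kprop}, the stated function solves \eqref{prof}. Its only jump is downward. Finally, \eqref{Kprop} and $V_\lambda(1)=1$ give $V_\lambda(y)^2-1\sim4\lambda\alpha^\alpha(1-y)^\nu/\Gamma(1+\nu)$ as $y\uparrow1$, which yields the last formula.
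\end{proof}

\subsection{Conservation of mass and behaviour at the origin}

At $\xi=0$, equation \eqref{prof} reads $a^2-b^2=2\Gamma(1+\alpha)\int_0^\infty(P-b)$. Therefore the solution \eqref{sol} satisfies
\[
\int_{\mathbb R}\big(u(x,t)-u_0(x)\big)\,dx=\frac{u_L^2-u_R^2}{2}\,\frac{t^\alpha}{\Gamma(1+\alpha)} .
\]
For $b\le0$ we have $\int_0^\infty(P-b)<(a-b)\xi_*$, and so $\xi_*>(a+b)/(2\Gamma(1+\alpha))$. Fronts and moving shocks thus run strictly ahead of the classical Rankine--Hugoniot position with $t$ replaced by $t^\alpha/\Gamma(1+\alpha)$.

The last part of Lemma \ref{red} gives
\begin{equation}\label{cusp}
P_{a,b}(\xi)^2=a^2+\frac{2(b-a)}{\Gamma(1-\alpha)}\,\xi+o(\xi)\qquad(\xi\downarrow0).
\end{equation}
For the step $(0,1)$ we conclude that
\[
u\sim\sqrt{\frac{2x}{\Gamma(1-\alpha)\,t^\alpha}}\quad(x/t^\alpha\downarrow0),\qquad
1-u\sim\eps_*W(x/t^\alpha)\quad(x/t^\alpha\to\infty).
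\]
The linear ramp suggested in \cite{AG} violates \eqref{cusp}. Since \eqref{prof} is also a necessary condition, that ramp is not a solution for any $\alpha$.

\section{Generalizations}

\subsection{Burgers-type equations with a point source}

We now consider
\begin{equation}\label{ps}
\partial_t^\alpha u+\partial_x\Big(\frac{u^p}{p}\Big)=0,\qquad u(\cdot,0)=M\delta_0,\qquad p\ge2,\quad M>0 .
\end{equation}
By a solution we mean a nonnegative $u$ that satisfies the integrated equation $u+\partial_xJ_t^\alpha(u^p/p)=M\delta_0$ in $\mathcal D'(\mathbb R)$ for each $t>0$. Put
\[
\sigma=\frac\alpha p,\qquad\gamma=\frac\nu{p-1},\qquad\beta=\alpha+\sigma-1 .
\]
In this section $H(z)=\sum c_nz^n$ is defined by $c_0=1$ and
\begin{equation}\label{rec2}
[z^n]\,H^p=\frac{(1+\gamma)_n}{(1+\gamma+\nu)_n}\sum_{i=0}^nc_i\,\frac{(-\beta)_{n-i}}{(n-i)!}\qquad(n\ge1),
\end{equation}
where $[z^n]$ denotes the coefficient of $z^n$. The net coefficient of $c_n$ exceeds $p-1$, so \eqref{rec2} determines it.

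\begin{Theorem}\label{source}
For every $\alpha\in(0,1)$ the series $H$ converges for $|z|<1$. Given $\xi_*>0$, let $A^{p-1}=\alpha\xi_*\Gamma(1+\gamma)/\Gamma(1+\gamma+\nu)$ and
\begin{equation}\label{N}
u(x,t)=A\,t^{-\sigma}z^\gamma H(z),\qquad z=1-\frac{(x/\xi_*)^{1/\sigma}}{t},\qquad0<x<\xi_*t^\sigma,
\end{equation}
with $u=0$ elsewhere. Exactly one $\xi_*$ gives $u$ the mass $M$. For this value $u$ solves \eqref{ps}, and
\begin{equation}\label{trace}
u(0+,t)^p=\frac{pM}{\Gamma(1-\alpha)\,t^\alpha}.
\end{equation}
\end{Theorem}

\begin{proof}
Apply Lemma \ref{sector} in the unit disc, with $q(z,s)=(1-sz)^\beta$ and $d\mu$ proportional to $s^\gamma(1-s)^{\nu-1}ds$. Along a ray, $\arg(1-sz)$ keeps one sign and has modulus below $\pi/2$. Since $|\beta|<1$, the hypothesis holds. Comparing coefficients in \eqref{H} gives \eqref{rec2}, so the series converges in the disc.

Because $p\gamma=\gamma+\nu$, equation \eqref{H} says that $G=Az^\gamma H$ satisfies
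\begin{equation}\label{G}
G(z)^p=\alpha\xi_*\,J_z^\nu\big[(1-z)^\beta G\big]
=\frac{\alpha\xi_*z^\nu}{\Gamma(\nu)}\int_0^1(1-s)^{-\alpha}(1-sz)^\beta G(sz)\,ds .
\end{equation}
For $0\le z<1$, the weight in the last integral is at most $(1-s)^{-\alpha}+(1-s)^{\sigma-1}$, which is integrable. Hence $(\sup_{[0,z]}G)^p\le C\sup_{[0,z]}G$ with $C$ independent of $z$, and $G$ is bounded.

The mass of \eqref{N} is $\sigma\xi_*\int_0^1(1-s)^{\sigma-1}G(s)\,ds$. It is finite, independent of $t$, and proportional to $\xi_*^{p/(p-1)}$. This fixes $\xi_*$. Letting $z\uparrow1$ in \eqref{G} gives \eqref{trace}.

For $x>0$ put $v=\int_x^\infty u\,dy$ and $t_0=(x/\xi_*)^{1/\sigma}$. The function $v$ depends only on $x/t^\sigma$, so $\partial_tv=\sigma xu/t$, and $v=0$ for $t\le t_0$. Writing the time of integration as $t_0/(1-y)$ with $0<y<z$, we find
\[
J_t^\nu\partial_tv=\sigma\xi_*t^{-\alpha}J_z^\nu\big[(1-z)^\beta G\big]=\frac{t^{-\alpha}G^p}{p}=\frac{u^p}{p}.
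\]
Thus $J_t^\alpha(u^p/p)=v\,\mathbf 1_{x>0}$. The distributional $x$-derivative of the right side is $M\delta_0-u$, as required.
\end{proof}

\subsection{Elementary solutions}

If $\alpha=p/(p+1)$, then $\beta=0$, and \eqref{rec2} gives $H\equiv1$. By \eqref{N} and \eqref{trace}, the solution for $x>0$ is
\[
u(x,t)=\Big(\frac{pM}{\Gamma(1-\alpha)}\Big)^{1/p}t^{-1/(p+1)}\Big(1-\frac{x^{p+1}}{\xi_*^{p+1}\,t}\Big)_+^{1/(p^2-1)} .
\]
For $p=2$ we have $\alpha=2/3$ and $A=\xi_*\Gamma(4/3)/\Gamma(2/3)=\sqrt{2M/\Gamma(1/3)}$. This is \eqref{elem}.

\section{Final remarks}

\begin{Remark}
The starting point of \cite{AG} is the potential form of the equation. If $u$ is given by \eqref{sol}, then
\[
v(x,t)=\int_0^xu(y,t)\,dy-\frac{a^2t^\alpha}{2\Gamma(1+\alpha)}
\]
satisfies $\partial_t^\alpha v=-\frac12(u^2-a^2)-\frac12a^2$. It therefore solves $\partial_t^\alpha v+\frac12(\partial_xv)^2=0$ with the corner datum $v(x,0)=xu_0(x)$.
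\end{Remark}

\begin{Remark}
For $b\ge0$ the profiles are monotone and locally absolutely continuous on $(0,\infty)$. For $b>0$ this follows from \eqref{prof} and $P>0$, and for $b=0$ from Theorem \ref{front}. Hence $u(x,\cdot)$ is absolutely continuous, and $\partial_t^\alpha u$ is the usual Caputo integral. The wider definition is needed only for moving shocks. The order $\alpha=1/2$, excluded from \eqref{old}, needs no special treatment.
\end{Remark}

\begin{Remark}
For the Riemann problem, the constants $\eps_*$ and $\xi_*$ are determined by the convergent expansions above, but we have no closed form for them. Theorem \ref{uniq} covers bounded solutions, and we do not claim uniqueness for \eqref{ps}. With viscosity $k>0$ the Riemann problem has no scaling symmetry, and the present method does not apply.
\end{Remark}

\end{document}
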